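\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}

\begin{document}
\title{Icosahedral tilings mod flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a rhombic triacontahedron with integer side lengths. We prove that any two tilings of $Z$ by golden rhombohedra are related by polynomially many flips. It follows that every finite rearrangement of an Ammann--Kramer tiling is a product of flips.
\end{abstract}

\section{Introduction and statements}

\noindent{\bf Icosahedral tilings.}
Choose unit vectors $v_1,\dots,v_6\in\R^3$ along the six diagonals of a regular icosahedron. Any three of them span a {\em golden rhombohedron}. For a list $\mathbf n=(n_1,\dots,n_6)$ of non-negative integers, at least three of which are positive, put
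\[ Z(\mathbf n)=[0,n_1v_1]+\cdots+[0,n_6v_6]. \]
This zonotope is a rhombic triacontahedron when all $n_i$ are positive. A {\em tiling} of $Z(\mathbf n)$, or of $\R^3$, is a face-to-face decomposition into translates of these twenty rhombohedra. The best known tilings of $\R^3$ of this kind are the quasiperiodic Ammann--Kramer tilings (\cite{KN}).

\medskip\noindent{\bf Flips.}
Four of the vectors $v_i$ span a rhombic dodecahedron. It has exactly two tilings, each with four tiles. A {\em flip} finds one of them inside a larger tiling and replaces it by the other. A tiling is a cubical decomposition, and a flip is the cubical Pachner move that exchanges four facets of the $4$-cube for the opposite four.

\medskip\noindent{\bf The connectivity problem.}
Random tilings by golden rhombohedra are a standard model of icosahedral quasicrystals (\cite{He}). In this model flips represent the elementary phason rearrangements, and they are the steps of the Markov chains used in simulations (\cite{Ta,SEH}). It is therefore important to know whether they reach every tiling. For fixed boundaries the question reads as follows.

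\begin{problem}
{\em Are any two tilings of $Z(\mathbf n)$ related by a sequence of flips?}
\end{problem}

\noindent It was studied, and left open, by Desoutter and Destainville (\cite{DD}).

\medskip\noindent{\bf Related work on tilings.}
Rhombus tilings of a planar zonotope are always connected by flips (\cite{Ke,El}). In dimension $d$ the same holds when there are at most $d+2$ edge directions (\cite{DD,CR}; see also \cite{SZ}). The icosahedral case has $d+3$ directions.

The usual proof removes one layer of tiles at a time, by pushing it through the remaining tiles. This needs a certain orientation of the adjacency graph of the tiles to be acyclic. Desoutter and Destainville showed that directed cycles do occur in dimension three. They proved connectivity for many systems of directions in spite of the cycles, but not for the icosahedral one.

There is no general connectivity theorem in dimension three. Liu (\cite{Li1,Li2}) constructed zonotopes whose tilings are not connected by flips. One of them has only six edge directions, namely the roots of $A_3$, which are not in general position.

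\medskip\noindent{\bf Cubications and immersions.}
Our method has parallels in Funar's classification of surface cubications modulo flips (\cite{Fu}), a result extended to all dimensions in \cite{AL}. Funar replaces a cubication by its dual immersed hypersurface and follows the level sets of a height function on an immersed surface. Passing a triple point is a flip. When extra arcs run through the disk in which a move should take place, he deals with them by sliding moves inside that disk.

The classification itself does not apply here, since it uses moves which create or destroy sheets and our sheets are prescribed. We keep the dual point of view. One of the dual surfaces serves as the moving level, and we push it over one triple point at a time. The extra sheets in the way are first slid off by flips.

\medskip\noindent{\bf The main results.}
We answer Problem 1 in the affirmative.

\begin{theorem}\label{main}
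Any two tilings of $Z(\mathbf n)$ are related by flips. If $n_i\le n$ for all $i$, then $120\,n^4(n+1)^2$ flips suffice.
\end{theorem}

\noindent In particular the flip chain on the tilings of $Z(\mathbf n)$ is irreducible. For a triacontahedron with equal sides, the bound is quadratic in the number $20n^3$ of tiles.

\begin{theorem}\label{space}
A tiling of $\R^3$ which agrees with an Ammann--Kramer tiling outside a bounded set is obtained from it by finitely many flips.
\end{theorem}

\begin{remark}
{\em Simulations often use periodic boundary conditions. We do not decide whether all periodic tilings with a given period and slope are related by periodic flips.}
\end{remark}

\section{Outline of the proof}

\noindent{\bf The surfaces dual to a tiling.}
The vectors $v_i$ are linearly independent over $\mathbb Q$. Hence each vertex of a tiling of $Z(\mathbf n)$ is $\sum x_iv_i$ for a unique $x\in\Z^6$, and one has $0\le x_i\le n_i$. The dual immersion consists of the de Bruijn surfaces (\cite{dB}), which we record combinatorially.

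A {\em surface} is a pair $e=(i,m)$ with $1\le m\le n_i$. We call $i$ its {\em family} and $m$ its {\em number}, and we write $v_e=v_i$. The tile $\sum_j x_jv_j+\sum_{i\in I}[0,v_i]$ {\em lies on} the three surfaces $(i,x_i+1)$, $i\in I$. It is on the {\em positive side} of any other surface $(j,m)$ with $m\le x_j$, and on the {\em negative side} of the remaining ones.

We use two standard facts. They follow from the Bohne--Dress correspondence between zonotopal tilings and liftings of oriented matroids (\cite{RZ}, \cite[\S2.2]{OM}), together with the realizability of all liftings of a vector configuration of corank at most two.

\begin{itemize}
\item[(A)] Any three surfaces $a,b,c$ of different families carry exactly one tile. We call it the {\em triple point} $abc$. It is the translate of $[0,v_a]+[0,v_b]+[0,v_c]$ by $\sum v_g$, where $g$ runs over the surfaces having $abc$ on their positive side.
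\item[(B)] Any set of at most five surfaces can be {\em straightened}. This means that there are planes $\langle v_e,p\rangle=\beta_e$, one for each surface $e$ of the set, with the following properties. No four of them meet, and $\beta_e$ increases with the number inside each family. A triple point of the set is on the positive side of a further surface $g$ of the set exactly when the corresponding point $p$ satisfies $\langle v_g,p\rangle>\beta_g$.
\end{itemize}

\noindent A {\em closed side} of $g$ consists of a side together with the triple points lying on $g$. We say that $g$ {\em separates} a set of triple points if the set meets both sides of $g$.

Two surfaces $a,b$ of different families define a {\em double line} $ab$, made of the triple points $abe$.

\begin{lemma}\label{convex}
Fix a non-zero vector $w$ orthogonal to $v_a$ and $v_b$. The triple points of $ab$ have a linear order which, in every straightening, is their order in the direction $w$. If two of them are on a closed side of a surface $g$, then so is every triple point between them.
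\end{lemma}

\begin{proof}
In a straightening, the order of $abe$ and $abg$ is determined by the sign of $\langle v_g,w\rangle$ and by the side of $g$ containing $abe$. So it does not depend on the straightening. It is transitive, because three triple points of $ab$ involve only five surfaces.

If $g$ is in the family of $a$ or of $b$, then all triple points of $ab$ have the same position with respect to $g$. Otherwise $abg$ divides the double line into two intervals, one on each side of $g$.
\end{proof}

\noindent{\bf Flips and empty tetrahedra.}
A {\em tetrahedron} is a set $Q$ of four surfaces of different families. It has four triple points, and it is {\em empty} if no surface outside $Q$ separates them. By (A) and (B), the four tiles of an empty tetrahedron fill a rhombic dodecahedron, so they can be flipped. We call this {\em flipping $Q$}. Each of the four triple points moves to the other side of the remaining surface of $Q$. No other position of a triple point relative to a surface changes.

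\medskip\noindent{\bf The moving level.}
Choose a family which is not empty, and denote it by $*$. Replacing $v_i$ by $-v_i$ only translates the zonotope and reverses the numbering in family $i$. So, by the symmetry of the icosahedron, we may label the other families by $\Z/5\Z$ and assume that
\begin{equation}\label{coord}
v_*=(0,0,1),\qquad v_i=\tfrac1{\sqrt5}\,(2\nu_{2i},1),
\end{equation}
where $\nu_m\in\R^2$, for $m\in\Z/10\Z$, is the unit vector of argument $m\pi/5$.

Let $s$ be the surface of family $*$ with the largest number. A {\em triangle} is a set $T=\{a,b,c\}$ of surfaces from three different families other than $*$. Its {\em corners} are $sab$, $sbc$, $sca$, and its {\em apex} is $abc$. We say that $T$ is {\em rising} if its apex is on the positive side of $s$. We say that $T$ is {\em empty} if no surface outside $T$ separates its corners. An empty triangle need not be the base of an empty tetrahedron, since other surfaces may pass between its corners and its apex.

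The theorem rests on two statements.

\begin{proposition}\label{exist}
If there is a rising triangle, then there is an empty rising triangle.
\end{proposition}

\begin{proposition}\label{clear}
Let $T$ be an empty rising triangle. There is a sequence of at most $(n+1)^2$ flips after which $T$ is no longer rising, while all other triangles are rising or not as before.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\sum n_i$. If only three families are present, the tiling is unique. Otherwise choose $s$ as above. There are at most $10n^3$ triangles. By the two propositions, at most $10n^3(n+1)^2$ flips transform any tiling into one with no rising triangle.

In such a tiling, every triple point not lying on $s$ is on the negative side of $s$. By (A) the corresponding tiles lie in $Z(\mathbf n')$, where $\mathbf n'$ is obtained by lowering $n_*$ by one. Their total volume is that of $Z(\mathbf n')$, so they tile it.

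The tiles lying on $s$ are the same in all such tilings. Indeed, by (B) the position of $sab$ relative to a surface $g$ of a fourth family is determined by the position of $abg$ relative to $s$. Its position relative to any other surface is determined by the numbering.

We now apply the induction hypothesis to $Z(\mathbf n')$. There are at most $6n$ surfaces to remove from each of the two given tilings, and the bound follows.
\end{proof}

\begin{remark}
{\em The distance between two tilings can be as large as $15n^4$. Take all $n_i=n$. For generic $\beta_1,\dots,\beta_6$ and large $\lambda$, the two tilings dual to the planes $\langle v_i,p\rangle=\pm\lambda\beta_i+m$ differ on all $15n^4$ tetrahedra. A flip changes only one tetrahedron.}
\end{remark}

\section{Empty triangles can be flipped}

In this section we prove Proposition \ref{clear}. Let $T=\{a,b,c\}$ be empty and rising. We call the double lines $ab$, $bc$, $ca$ the {\em edges}. Each edge contains the apex and one corner.

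\subsection{Caps}

A {\em cap} is a surface $e\notin\{s,a,b,c\}$ which has the apex on one side and the three corners on the other.

A cap is not in the family of $a$, since both $abc$ and $sab$ lie on $a$. The same holds for $b$ and $c$. A cap is not in the family $*$ either. Indeed, the apex and the corners are on the positive side of every surface of this family which precedes $s$, and none follows $s$. Thus {\em all caps belong to the two remaining families}. We denote these by $\mathcal F$ and $\mathcal F'$.

Since $T$ is empty, every surface which is not a cap has a closed side containing the apex and the three corners. Call a triple point {\em inner} if it is on this closed side for every such surface. By Lemma \ref{convex}, a triple point lying between two inner ones on a double line is inner. In particular, if $L$ is an edge and $e$ is a cap, then $Le$ is inner, as it lies between the apex and a corner. We shall use the following evident criterion:
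\begin{itemize}
\item[(C)] A tetrahedron whose four triple points are inner is empty, unless a cap outside it separates them.
\end{itemize}

For an edge $L$ and caps $e,g$, write $e<_Lg$ if $Le$ is closer to the apex than $Lg$. Equivalently, $Le$ is on the same side of $g$ as the apex. This is a linear order on the caps.

\begin{lemma}\label{orders}
On caps of one family the three orders agree. Moreover the edges can be numbered $L_1,L_2,L_3$ so that, for all caps $e\in\mathcal F$ and $e'\in\mathcal F'$,
\[ e<_{L_1}e'\ \Longrightarrow\ e<_{L_2}e'\ \Longrightarrow\ e<_{L_3}e'. \]
\end{lemma}

\begin{proof}
Let $w_L$ be the direction vector of the edge $L$ with $\langle v_*,w_L\rangle=-1$. It points from the apex to the corner.

Straighten $a,b,c$ together with two caps $e,e'$. Let $\delta_e$ be the distance from the apex to the plane $e$. Then $Le$ is obtained from the apex by adding the vector
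\[ \frac{\delta_e}{|\langle v_e,w_L\rangle|}\;w_L. \]
Consequently
\[ e<_Le'\quad\Longleftrightarrow\quad
\frac{\delta_e}{\delta_{e'}}<r_L:=\frac{|\langle v_e,w_L\rangle|}{|\langle v_{e'},w_L\rangle|}. \]
If $e$ and $e'$ are in the same family, then $r_L=1$ for all $L$. If $e\in\mathcal F$ and $e'\in\mathcal F'$, the three numbers $r_L$ do not depend on the choice of $e$ and $e'$. Number the edges so that $r_{L_1}\le r_{L_2}\le r_{L_3}$.
\end{proof}

\subsection{Sliding caps off each other}

\begin{lemma}\label{slide}
Let $L$ be $L_1$ or $L_3$. Suppose that two caps $e,e'$ are consecutive for $<_L$ and appear in the opposite order for $<_{L_2}$. Then $L\cup\{e,e'\}$ is an empty tetrahedron.
\end{lemma}

\begin{proof}
By Lemma \ref{orders}, the caps $e$ and $e'$ are in different families, and their order on $L$ is opposite to their order on both other edges. Say $L=ab$. The triple points of the tetrahedron are $abe$, $abe'$, $aee'$ and $bee'$.

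The first two are inner. The points $abe$ and $ace$ are on opposite sides of $e'$, because the orders on the edges $ab$ and $ac$ disagree. Hence $aee'$ lies between them on the double line $ae$, and so it is inner. In the same way $bee'$ is inner.

Let $g$ be a third cap. There are only two families of caps, so after exchanging the names $e,e'$ we may assume that $g$ is in the family of $e$. The three points $abe$, $aee'$ and $bee'$ lie on $e$, so they are on one side of $g$. The point $abe'$ is on the same side of $g$ as $abe$, because $e$ and $e'$ are consecutive on $L$. Now apply (C).
\end{proof}

\noindent Flipping this tetrahedron transposes $e$ and $e'$ in the order $<_L$, and it preserves the other two orders. It involves neither $s$ nor the apex. Therefore it does not change the set of rising triangles, the emptiness of $T$, or the set of caps.

\subsection{Proof of Proposition \ref{clear}}

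Suppose that there are $p$ caps in $\mathcal F$ and $q$ caps in $\mathcal F'$. If two linear orders differ, then some pair which is consecutive in the first is reversed in the second. So Lemma \ref{slide} allows us to transform $<_{L_1}$ and $<_{L_3}$ into $<_{L_2}$, correcting one pair with each flip. By Lemma \ref{orders}, no pair is reversed on both $L_1$ and $L_3$. Hence at most $pq$ flips are used.

Now the three orders agree. Let $e$ be the first cap. The triple points of $\{a,b,c,e\}$ are inner, and every other cap has all of them on the side of the apex. By (C) this tetrahedron is empty, and we flip it. The apex moves to the other side of $e$, so $e$ is no longer a cap. The other caps, their orders, the rising triangles and the emptiness of $T$ are unaffected. After $p+q$ such flips no cap is left.

Then $\{s,a,b,c\}$ is empty. Flipping it moves the apex to the negative side of $s$ and moves no other apex across $s$. The number of flips is at most $pq+p+q+1\le(n+1)^2$. \qed

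\section{Existence of an empty rising triangle}

It remains to prove Proposition \ref{exist}. This is a statement about the arrangement cut out on $s$. In this section a surface outside the family $*$ is called a {\em line}, and the triple point $sab$ is called the {\em point} $ab$. By (B), any four lines can be straightened together with $s$. They then become straight lines in a horizontal plane, and the positive side of a line of family $i$ is the side to which $\nu_{2i}$ points.

For pseudoline arrangements, empty triangles are usually found by the sweeping argument of \cite{FW}. Finding one which points in a prescribed direction is more delicate, and it can be impossible when there are five families (\cite{BFRR}). We use the specific form of (\ref{coord}).

\subsection{Types of triangles}

The {\em type} of a triangle is the set of three indices $m\in\Z/10\Z$ such that $\nu_m$ is an outer normal of one of its sides. A side belonging to family $i$ has index $2i$ if the opposite corner is on its negative side. Otherwise it has index $2i+5$. So the type does not depend on the straightening. We call a side {\em even} or {\em odd} according to its index. Recall that each outer normal of a Euclidean triangle lies strictly between the negatives of the other two.

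\begin{lemma}\label{parity}
A triangle is rising if and only if at least two of its sides are even.
\end{lemma}

\begin{proof}
Straighten the triangle together with $s$, and move the horizontal plane upwards. By (\ref{coord}), all even sides move inwards and all odd sides move outwards, at the same speed. The triangle is rising exactly when its area decreases. This happens exactly when the even sides have greater total length than the odd ones. The claim follows from the triangle inequality.
\end{proof}

For a triangle $T$, let $N(T)$ be the set of pairs consisting of a line and a side of that line which contains a corner of $T$. Let $u_i(T)$ be the number of lines of family $i$ having a corner of $T$ on their positive side. These lines form an initial segment of the family. Thus, for a line $g=(i,m)$:
\begin{itemize}
\item if all corners of $T$ are on the closed negative side of $g$, then $u_i(T)\le m-1$;
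\item if some corner of $T$ lies on $g$, then $u_i(T)\ge m-1$;
\item if some corner of $T$ is on the positive side of $g$, then $u_i(T)\ge m$.
\end{itemize}

A line $e$ which separates the corners of $T$ cuts off one of them. The {\em corner triangle} $T'$ is bounded by $e$ and by the two sides of $T$ through that corner. These two sides have the same indices in $T'$ as in $T$. Each corner of $T'$ is a corner of $T$ or lies between two corners of $T$. By Lemma \ref{convex}, $N(T')\subset N(T)$. The inclusion is strict, because $e$ does not separate the corners of $T'$. In particular $u_i(T')\le u_i(T)$ for all $i$.

\subsection{Corners which do not rise}

\begin{lemma}\label{step}
Let $T$ be a rising triangle having a corner triangle which is not rising. Then there are $i\in\Z/5\Z$ and $\sigma=\pm1$ with the following property. For each $j\in\{i+3\sigma,\,i+4\sigma\}$ there is a rising triangle $T_j$ such that
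\[ u_i(T_j)<u_i(T),\qquad u_{i+2\sigma}(T_j)<u_{i+2\sigma}(T),\qquad
u_k(T_j)\le u_k(T)\ \text{ for all }k\ne j. \]
\end{lemma}

\begin{proof}
By Lemma \ref{parity}, $T$ has two even sides and one odd side. The corner triangle keeps the odd side and one even side of $T$, and its new side is odd.

If the two even indices of $T$ differed by $2$, the third index would also be even. So they differ by $4$, and $T$ has type $\{2i-2,\,2i+2,\,2i+5\}$ for some $i$. After a rotation we have $i=0$. Write $T=\{a,b,c\}$, where
\[
\begin{array}{c|ccc}
\text{line}&a&b&c\\ \hline
\text{family}&0&1&4\\
\text{index}&5&2&8
\end{array}
\]
After the reflection $m\mapsto-m$, which accounts for the sign $\sigma$, we may assume that the corner which is cut off is $ab$. The index of the new side lies strictly between $7$ and $10$ and is odd, so it equals $9$. Hence the cutting line $e$ is in family $2$. It has $ab$ on its positive side, and $ac$ and $bc$ on its negative side. The point $ae$ lies between $ac$ and $ab$. We must construct $T_3$ and $T_4$.

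\smallskip\noindent{\em The triangle $P=\{a,c,e\}$.}
The point $ae$ is on the negative side of $c$, and $ac$ is on the negative side of $e$. So the sides $c$ and $e$ of $P$ have indices $8$ and $4$. The index of $a$ then lies strictly between $9$ and $13$, so it is $0$. Thus $P$ has type $\{0,4,8\}$ and is rising.

The corners of $P$ are on the closed negative sides of $a$, $c$ and $e$. They are also on the negative side of $b$. To see this, straighten $s,a,b,c,e$. The function $\langle\nu_2,\cdot\rangle$ attains its maximum on $P$ at the corner between the sides of indices $0$ and $4$. This corner is $ae$, which is on the negative side of $b$.

On the other hand, $T$ has a corner on the positive side of $a$, a corner on the positive side of $e$, and corners lying on $b$ and on $c$. Therefore
\[ u_0(P)<u_0(T),\quad u_2(P)<u_2(T),\quad u_1(P)\le u_1(T),\quad u_4(P)\le u_4(T). \]
We take $T_3=P$. If $u_3(P)\le u_3(T)$, we also take $T_4=P$.

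\smallskip\noindent{\em The triangle $R=\{a,c,h\}$.}
Suppose that $u_3(P)>u_3(T)$. Let $h$ be the line of family $3$ with number $u_3(T)+1$. The corners of $T$ are on the negative side of $h$, and hence so is $ae$. So the corner of $P$ on the positive side of $h$ is $ce$. It follows that $ch$ lies between $ac$ and $ce$. In particular $ch$ is on the negative side of both $a$ and $e$.

The sides $h$ and $a$ of $R$ thus have indices $6$ and $0$. The index of $c$ lies strictly between $1$ and $5$, so it is $3$. Thus $R$ has type $\{0,3,6\}$ and is rising.

The corners of $R$ are on the closed negative sides of $a$ and $h$. Straighten $s,a,c,h,b$. The maximum of $\langle\nu_2,\cdot\rangle$ on $R$ is attained at $ac$, which is on the negative side of $b$. Next straighten $s,a,c,h,e$. The maximum of $\langle\nu_4,\cdot\rangle$ on $R$ is attained at $ch$, which is on the negative side of $e$. Hence all corners of $R$ are on the negative sides of $b$ and $e$, and
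\[ u_0(R)<u_0(T),\quad u_2(R)<u_2(T),\quad u_1(R)\le u_1(T),\quad u_3(R)\le u_3(T). \]
We take $T_4=R$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

Among the rising triangles choose one, $T$, for which
\[ \bigl(u_0(T),\ u_2(T),\ u_1(T),\ u_3(T),\ u_4(T),\ |N(T)|\bigr) \]
is lexicographically minimal. Note the order of the first three entries. Suppose that $T$ is not empty. Then it has a corner triangle, which cannot be rising by minimality. Let $i$ and $\sigma$ be given by Lemma \ref{step}.

The set $\{i+3\sigma,\,i+4\sigma\}$ is a pair of consecutive elements of $\Z/5\Z$, and $i+2\sigma$ and $i$ are the two neighbours of this pair. In the order $0,2,1,3,4$, every such pair has a member $j$ which comes after one of the two neighbours $k$:
\[
\begin{array}{c|ccccc}
\text{pair}&\{0,1\}&\{1,2\}&\{2,3\}&\{3,4\}&\{4,0\}\\ \hline
j&1&1&3&3&4\\
k&2&0&1&0&1
\end{array}
\]
In passing from $T$ to $T_j$, only the entry $u_j$ can increase, and the earlier entry $u_k$ strictly decreases. This contradicts the minimality of $T$. \qed

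\section{Tilings of the whole space}

Consider the planes $\langle v_i,p\rangle=m+\gamma_i$, for $m\in\Z$, where the $\gamma_i$ are such that no four planes meet. To a triple point $p$, lying on planes of the families $i\in I$, we associate the tile $\sum_j x_jv_j+\sum_{i\in I}[0,v_i]$. Here $x_j$ is the largest number of a plane of family $j$ which has $p$ on its open positive side. These tiles form a tiling $\T_0$ of $\R^3$ (\cite{KN,dB}), called an {\em Ammann--Kramer tiling}.

\begin{proof}[Proof of Theorem \ref{space}]
Let $\T$ agree with $\T_0$ outside a bounded set. Let $W$ be the finite set of tiles of $\T_0$ which are not in $\T$. We shall enclose $W$ in a zonotope by flips which do not involve the tiles of $W$.

Choose $r>1$ such that $|\langle v_i,p\rangle|<r$ for all $i$ and for all triple points $p$ of tiles of $W$. Call a plane {\em near} if $|m+\gamma_i|\le r$, and {\em far} otherwise. The triple points of near planes include those of $W$. They lie in a ball $D$ of some radius $\rho$ about the origin.

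We push the far planes away from $D$, one family after another. For the family $i$, choose a smooth compactly supported function $\psi_i\ge0$ such that $\psi_i>\rho$ on $D$ and $|\nabla\psi_i|<\eta$. Replace each far plane of this family by the surface
\[ \langle v_i,p\rangle=m+\gamma_i\pm t\,\psi_i(p),\qquad 0\le t\le1, \]
where the sign is that of $m+\gamma_i$. Surfaces of one family remain disjoint. We take $\eta$ small, depending only on the vectors $v_i$. By the contraction principle, three surfaces of different families then meet in exactly one point, which depends continuously on $t$. Moreover, the determinants of the normal vectors of three such surfaces keep their signs. The rule above therefore associates tiles to the deformed surfaces.

While the family $i$ moves, the tiles change only when one of its surfaces passes through a triple point of the other five families. Call this an {\em event}. These triple points are fixed, and only finitely many of them lie in the support of $\psi_i$. Each is met by finitely many surfaces, at most once by each. After a small perturbation of $\psi_i$, the events occur at distinct times, all different from $1$. Exactly four surfaces then pass through the point of an event.

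At an event the four normal vectors are in general position, and exactly one of the surfaces moves, with non-zero speed. So a small tetrahedron bounded by the four surfaces shrinks to a point and reappears inverted. No other surface meets it. Thus the associated tiles change by a flip, and by induction they always form a tiling.

A far surface moves away from the triple points of $W$ and never passes through them. So none of these flips involves a tile of $W$. They involve only tiles common to the two tilings, and we can perform the same flips on $\T$. Let $\T_0'$ and $\T'$ be the resulting tilings. They differ only in the region covered by $W$.

At the end of the deformation no far surface meets $D$, while the near planes have not moved. Hence the tiles of $\T_0'$ belonging to triple points of near planes are translates, by one common vector, of the tiles dual to the finite arrangement of near planes. They fill a translate of some $Z(\mathbf n)$, which contains the tiles of $W$. The tilings $\T_0'$ and $\T'$ agree outside this zonotope, and each restricts to a tiling of it. By Theorem \ref{main} they are related by flips, and therefore so are $\T_0$ and $\T$.
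\end{proof}

\begin{remark}
{\em The proof of Theorem \ref{main} uses the boundary in an essential way, through the choice of $s$ as the last surface of its family. For any other surface the caps may come from three families, and Lemma \ref{slide} no longer applies. This is the difficulty that remains in the periodic case.}
\end{remark}

\end{document}
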